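# Random Mass Dirac Fermions: Exact One-Particle Green Function and Boundary Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy excitations of doped spin-Peierls and spin-ladder systems are modeled by Dirac fermions with a random mass. Their averaged single-particle Green function has been found only asymptotically, near the band center. We calculate it exactly for a white-noise mass, at all distances and all nonzero energies. It is a convergent sum over the eigenvalues of the modified Mathieu equation, with weights given by the Hill discriminant and the spectral determinant. This gives the correlation length at every energy. At low energy it sums all logarithmic corrections to the $x^{-3/2}$ law and to its exponential cutoff, with power-law errors. We also treat a nonzero mean mass, all moments of the Green function at imaginary energy, and propagation from a boundary.

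## I. Introduction

Doping fills the spin gap of a spin-Peierls chain or a spin ladder with localized states. These are described by a one-dimensional Dirac fermion whose mass changes sign at random [1]. The same Hamiltonian governs the half-filled random hopping chain and a Peierls chain with a fluctuating real order parameter [2].

For a white-noise mass, the density of states and the typical localization length are known at every energy [3–5]. The former has Dyson's singularity [6] at $\epsilon=0$, and the latter grows as $\ln(1/\epsilon)$. Averaged correlations involve the longer scale $\ln^2(1/\epsilon)$ [7].

Much less is known about spatial dependence. Steiner, Fabrizio and Gogolin (SFG) [1] used the diagram technique of Refs. [8] to derive recurrence relations for the averaged Green function. They left these relations unsolved, except in a low-energy approximation. With distance measured in mean free paths, they found

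$$
\bar G(x,\epsilon)\simeq\frac{F(x)}{\epsilon\ln^2(-4i\epsilon)},\qquad
F(x)=2\pi^2\int_0^\infty dk\,\frac{k\sinh\pi k}{\cosh^3\pi k}\,e^{-2k^2x}. \tag{1}
$$

This decays as $x^{-3/2}$. It has leading logarithmic accuracy and misses the exponential decay beyond $x\sim\ln^2(1/\epsilon)$. Balents and Fisher [9] obtained that decay by supersymmetry, as part of the scaling functions for small energy and small mean mass. Later work gave the distributions of local quantities [10] and the spectrum of finite samples [11]. To our knowledge, the Green function at finite separation has not been found beyond such limits. Near the band center their small parameter is only $1/\ln(1/\epsilon)$.

In this paper we solve the SFG problem exactly. For every $x>0$ and every $\epsilon\ne0$ with $\operatorname{Im}\epsilon\ge0$, we show that

$$
\bar G(x,\epsilon)=\frac{2\pi^3 i}{K_0^2(-i\epsilon)}\sum_n p_n\operatorname*{Res}_{\lambda=\lambda_n}\frac{e^{-\lambda x}}{\Delta(\lambda)^3\,W(\lambda)} . \tag{2}
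$$

Here $K_0$ is the MacDonald function. The $\lambda_n$ are the eigenvalues of the modified Mathieu equation

$$
-2\psi''+\tfrac12a^2\sinh^2u\;\psi=\lambda\psi,\qquad a=-i\epsilon, \tag{3}
$$

and $p_n=\pm1$ are the parities of the eigenfunctions. The spectral determinant $W$ and the Hill discriminant $\Delta$ of (3) are defined in Section IV B. At real energy the $\lambda_n$ are complex resonances, and the correlation length is exactly $\xi=1/\min_n\operatorname{Re}\lambda_n$.

Several ingredients are taken from earlier work. The Riccati diffusion and its stationary law are standard [3,4], and its weighted generator is familiar from generalized Lyapunov exponents [12]. François and Grassi [13] found, in topological string theory, that the modified Mathieu operator shares its eigenfunctions with the McCoy–Tracy–Wu integral operator, and they related the two spectra. The quantization of (3) through Floquet solutions is also known [14]. Our main observation is that the Wronskian in the denominator of the Green function produces exactly this integral operator. We derive the properties we need, including their extension to real energy.

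## II. The Model

The Hamiltonian acts on the amplitudes $(R,L)$ of right and left movers:

$$
H=-iv\sigma_z\partial_x+m(x)\sigma_x .
$$

The mass is Gaussian, with mean $m_0$ and covariance $(v^2/l)\,\delta(x-x')$. We set $v=l=1$ and write $\nu=m_0l/v$. The SFG model has $\nu=0$, and their energy variable is $s=4\epsilon$.

Let $G(x,x')$ be the $2\times2$ kernel of $(\epsilon-H)^{-1}$, with $\operatorname{Re}a=\operatorname{Im}\epsilon>0$. For $x>0$ put

$$
\bar G_{RR}=\langle G_{RR}(x,0)\rangle,\qquad \bar G_{LL}=\langle G_{LL}(x,0)\rangle,\qquad \bar G=\bar G_{RR}+\bar G_{LL}.
$$

The two terms are the two end-point configurations of SFG. Negative $x$ is covered by the identity $G_{RR}(x',x)=G_{LL}(x,x')$. At real energy the averages mean limits from $\operatorname{Im}\epsilon>0$, which we show to exist.

With $(R,L)=(A,iB)$, the Dirac equation reads

$$
A'=-aA+mB,\qquad B'=aB+mA. \tag{4}
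$$

Factoring $\exp(\sigma_x\int m)$ out of $(A,B)$ leaves an equation with continuous coefficients. This defines (4) for white noise, and the ordinary chain rule applies. By Weyl's theory there are solutions $(A_\pm,B_\pm)$, unique up to a factor, that are square integrable at $\pm\infty$.

## III. Riccati Technique

Equation (4) gives the flux identity

$$
(|A|^2-|B|^2)'=-2\operatorname{Re}a\,(|A|^2+|B|^2).
$$

Hence the reflection amplitudes $r=A_-/B_-$ and $\tilde r=-B_+/A_+$ lie in the unit disc. They are analytic in $a$. Matching the jump $-i\sigma_z$ of $G$ at coinciding points gives, for $x>0$,

$$
G(x,0)=\frac{-i}{A_+B_--B_+A_-}\begin{pmatrix}A_+(x)\\ iB_+(x)\end{pmatrix}\big(B_-(0),\,-iA_-(0)\big). \tag{5}
$$

The denominator does not depend on position.

For $a>0$ the reflection amplitudes are real, and we write

$$
(A_-,B_-)=\rho_-\big(\sinh\tfrac u2,\cosh\tfrac u2\big),\qquad (A_+,B_+)=\rho_+\big(\cosh\tfrac w2,-\sinh\tfrac w2\big).
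$$

Then (4) becomes

$$
\begin{aligned}
u'&=2m-2a\sinh u, & (\ln\rho_-)'&=a\cosh u,\\
-w'&=2m-2a\sinh w, & (\ln\rho_+)'&=-a\cosh w .
\end{aligned}\tag{6}
$$

The variable $u(x)$ depends only on the mass to the left of $x$, and $w(x)$ only on the mass to the right. Both are stationary diffusions, run in opposite directions, with generator $2\partial_u^2+2(\nu-a\sinh u)\partial_u$. Their invariant density is $\phi^2/Z$, where

$$
\phi(u)=e^{(\nu u-a\cosh u)/2},\qquad Z=2K_\nu(a).
$$

For $\alpha,\beta=\pm$, define $g_{\alpha\beta}=\frac i2(1,i\alpha)\,G(x,0)\,(1,i\beta)^T$. Evaluating the denominator of (5) at $x$, we get

$$
g_{\alpha\beta}=\frac{e^{\alpha w(x)/2}\,e^{\beta u(0)/2}}{2\cosh\frac{u(x)+w(x)}2}\exp\Big(-a\int_0^x\cosh u\Big). \tag{7}
$$

The diagonal elements are $G_{RR}=-\frac i2\sum g_{\alpha\beta}$ and $G_{LL}=\frac i2\sum\alpha\beta\, g_{\alpha\beta}$.

We shall continue the averages from $a>0$, so we check that they are analytic for $\operatorname{Re}a>0$. The flux identity and the inequality $|1+r\tilde r|^2\ge(1-|r|^2)(1-|\tilde r|^2)$ bound each entry of (5) by

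$$
\big[(1-|r(0)|^2)(1-|\tilde r(x)|^2)\big]^{-1/2}. \tag{8}
$$

By the Schwarz–Pick lemma, $(1-|r|^2)^{-1}$ is at most a constant times its value at $a=1$, locally uniformly in $a$. That value is $\cosh^2(u/2)$, which has a finite mean. The same holds for $\tilde r$, and analyticity follows.

## IV. Single-Particle Green Function

### A. Basic equations

Let $a>0$. The variables (7) are positive, and we can treat all their moments $q>0$ at once. Average first over $w(x)$, which is independent of the path of $u$ on $[0,x]$. The Feynman–Kac formula then gives

$$
\langle g_{\alpha\beta}^q\rangle=Z^{-2}\big(f_\beta,\;e^{-x\mathcal A}\,\mathcal K f_\alpha\big),\qquad f_\pm=\phi\,e^{\pm qu/2}. \tag{9}
$$

The scalar product is that of $L^2(\mathbb R)$. The two operators are

$$
\mathcal A=-2\partial_u^2+\tfrac12(a\sinh u-\nu)^2+(q-1)a\cosh u,\qquad
\mathcal K(u,w)=\frac{\phi(u)\phi(w)}{\big(2\cosh\frac{u+w}2\big)^{q}}. \tag{10}
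$$

Here $\mathcal A=-\phi\mathcal M\phi^{-1}$, where $\mathcal M=2\partial_u^2+2(\nu-a\sinh u)\partial_u-qa\cosh u$ is the weighted generator.

The operator $\mathcal A$ has simple eigenvalues $\lambda_1<\lambda_2<\dots$. Its real normalized eigenfunctions $\psi_n$ are entire, and decay faster than any exponential on the real line. For $q=1$ and $\nu=0$, its eigenvalue equation is (3).

### B. Exact solution of the equations

The operators (10) commute. To see this, put $\kappa=(2\cosh\frac{u+w}2)^{-q}$ and compute

$$
\mathcal M_u\kappa=2\partial_u^2\kappa+2\nu\,\partial_u\kappa-qa\,\frac{\cosh\frac{u-w}2}{\cosh\frac{u+w}2}\,\kappa .
$$

The right side is symmetric in $u$ and $w$, so $\mathcal A_u\mathcal K=\mathcal A_w\mathcal K$. Integration by parts shows that $\mathcal K\psi_n$ is a square-integrable solution of the same equation as $\psi_n$. Therefore

$$
\mu_n\frac{\psi_n(u)}{\phi(u)}=\int dw\,\frac{\phi(w)\psi_n(w)}{\big(2\cosh\frac{u+w}2\big)^q} \tag{11}
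$$

for some number $\mu_n$. It is nonzero, because the Fourier transform of $(2\cosh\frac u2)^{-q}$ is $|\Gamma(\frac q2+ik)|^2/\Gamma(q)$, which has no real zeros.

Let $u\to\pm\infty$ in (11). Dominated convergence gives

$$
(f_\mp,\psi_n)=\mu_nN_n^\pm,\qquad N_n^\pm=\lim_{u\to\pm\infty}e^{\pm qu/2}\,\psi_n(u)/\phi(u). \tag{12}
$$

Expanding (9) in eigenfunctions, we obtain

$$
\langle g_{\alpha\beta}^q\rangle=\frac1{4K_\nu^2(a)}\sum_{n\ge1}\mu_n^3\,N_n^{-\alpha}N_n^{-\beta}\,e^{-\lambda_nx}. \tag{13}
$$

This holds for every mean mass and every $q>0$. It therefore determines the full distribution of each $g_{\alpha\beta}$ at imaginary energy.

From now on $q=1$, and $\mu_n$ can be found in closed form. The right side of (11) is analytic for $|\operatorname{Im}u|<\pi$. On the two edges of this strip, the boundary values of its kernel add up to $2\pi\delta(u+w)$. Since $\phi(u\pm i\pi)=e^{\pm i\pi\nu/2}/\phi(-u)$, we find

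$$
\mu_n\big[e^{-i\pi\nu/2}\psi_n(u+i\pi)+e^{i\pi\nu/2}\psi_n(u-i\pi)\big]=2\pi\,\psi_n(-u). \tag{14}
$$

Applying (14) twice gives $\mu_n^2=4\pi^2/[\Delta_2(\lambda_n)+2\cos\pi\nu]$. Here $\Delta_2$ is the trace of the shift $u\to u+2\pi i$ on the solution space.

Now set $\nu=0$. Equation (3) has period $i\pi$, so all its solutions obey

$$
\psi(u+i\pi)+\psi(u-i\pi)=\Delta(\lambda)\,\psi(u).
$$

This defines the Hill discriminant, and (14) reduces to

$$
\mu_n=\frac{2\pi p_n}{\Delta(\lambda_n)},\qquad p_n=(-1)^{n-1}. \tag{15}
$$

In the variable $z=ae^u/4$, equation (3) has an irregular singular point of rank one at infinity. It therefore has a unique solution with the asymptotic expansion

$$
y(u,\lambda)\sim\phi(u)\,e^{-u/2}\big(1+\alpha_1z^{-1}+\alpha_2z^{-2}+\cdots\big), \tag{16}
$$

uniformly in closed subsectors of $|\arg z|<3\pi/2$ [15]. This solution is entire in $u$ and $\lambda$, and analytic in $\ln a$. We define $W$ as the Wronskian of $y(u)$ and $y(-u)$:

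$$
W(\lambda)=-2\,y(0,\lambda)\,y'(0,\lambda).
$$

Zeros of $y'(0,\lambda)$ give even eigenfunctions, and zeros of $y(0,\lambda)$ give odd ones.

At an eigenvalue, $\psi_n=N_n^+y$ and $N_n^-=p_nN_n^+$. Differentiating (3) in $\lambda$ gives $dW/d\lambda=-\frac12p_n\int y^2du$ there. Hence

$$
(N_n^+)^2=-\frac{p_n}{2\,dW/d\lambda}. \tag{17}
$$

Inserting (15) and (17) into (13), we arrive at

$$
\bar G_{RR}=\frac{2\pi^3i}{K_0^2(a)}\sum_{y'(0,\lambda)=0}\operatorname{Res}\frac{e^{-\lambda x}}{\Delta^3W},\qquad
\bar G_{LL}=-\frac{2\pi^3i}{K_0^2(a)}\sum_{y(0,\lambda)=0}\operatorname{Res}\frac{e^{-\lambda x}}{\Delta^3W}. \tag{18}
$$

Their sum is (2), proved so far for $a>0$.

### C. Continuation to real energies

We show that the series (18) are analytic in the sector $|\arg a|<2\pi/3$, which contains all real $\epsilon\ne0$. Three facts about the zeros of $W$ are needed.

*(i) Every zero has the form $\lambda=t+a\tau$, with $t>0$ and $\tau\ge1$.*

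At a zero, $h=y/\phi$ has definite parity and satisfies

$$
-2h''+a\,(2\sinh u\;h'+\cosh u\;h)=\lambda h .
$$

The map $r=\tanh(u/2)$ sends the strip $|\operatorname{Im}u|<\pi/2$ onto the unit disc. By (16), $h\cosh(u/2)$ has asymptotic power series at $r=\pm1$ in sectors of opening greater than $\pi$. It is thus smooth on the closed disc. Consequently

$$
h=\sum_{j\ge0}h_je_j,\qquad e_j=\frac{\tanh^j(u/2)}{\cosh(u/2)},
$$

with $h_j$ decaying faster than any power of $j$. Direct differentiation gives

$$
e_j'=\tfrac j2e_{j-1}-\tfrac{j+1}2e_{j+1},\qquad 2\sinh u\;e_j'+\cosh u\;e_j=(2j+1)e_j .
$$

So $\partial_u$ acts on the coefficients as a real antisymmetric matrix $J$, and the equation becomes

$$
\big[j^2+j+\tfrac12+a(2j+1)\big]h_j-\tfrac12j(j-1)h_{j-2}-\tfrac12(j+1)(j+2)h_{j+2}=\lambda h_j. \tag{19}
$$

The even and odd parts of (19) are the homogeneous forms of the two SFG recurrence relations.

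Normalize $\sum|h_j|^2=1$, multiply (19) by $h_j^*$ and sum. The result is

$$
\lambda=2\|Jh\|^2+a\sum_j(2j+1)|h_j|^2. \tag{20}
$$

Since $h$ is not constant, $Jh\neq0$, and (i) follows.

*(ii) The functions $\Delta$ and $W$ have no common zero.*

At a common zero we would have $h(u+2\pi i)=-h(u)$. By (16), $h\to0$ as $\operatorname{Re}u\to+\infty$, uniformly in a strip wider than $2\pi$. Parity gives the same at $-\infty$. Then $h$ is bounded and entire, and so vanishes identically, which is impossible.

*(iii) The large zeros are simple, and their contributions are summable.*

Appendix A uses (i) to show that all large zeros have a Floquet parametrization $\lambda_n=\lambda(k_n)$. In it,

$$
\Delta=2\cosh\pi k,\qquad W=\frac a2\,\frac{\sin\Theta(k)}{\sinh\pi k},\qquad\Theta(k_n)=\pi n,\qquad p_n=(-1)^{n-1}. \tag{21}
$$

Moreover, $\arg k_n\to0$ and $k_n\sim\pi n/(2\ln n)$. The corresponding terms of (18) are $O(|k_n|e^{-2\pi\operatorname{Re}k_n})$, uniformly in $x\ge0$ and locally uniformly in $a$.

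By (iii), the tails of (18) are analytic in $a$. The finitely many remaining terms are integrals over small circles. By (ii), and because $y(0)$ and $y'(0)$ never vanish together, these circles can be chosen to enclose no other poles for all nearby $a$. These terms are therefore analytic too, even where zeros merge. Finally, $K_0$ has no zeros in the sector [16].

The averages are analytic for $\operatorname{Re}a>0$ and agree with (18) for $a>0$. **Hence (18) and (2) hold for all $\epsilon\neq0$ with $\operatorname{Im}\epsilon\ge0$.**

Each zero contributes $e^{-\lambda_nx}$ times a nonzero polynomial, which is a constant for a simple zero. Distinct exponentials cannot cancel. With (i), this gives

$$
\frac1\xi\equiv-\limsup_{x\to\infty}\frac{\ln|\bar G(x,\epsilon)|}x=\min_n\operatorname{Re}\lambda_n>0 . \tag{22}
$$

Appendix B extends (22) to any mean mass.

### D. Calculation at low energy

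For small $|a|$, Appendix A shows that (21) describes all the zeros, with $n=1,2,\dots$, and that

$$
\begin{aligned}
\lambda(k)&=2k^2-\tfrac14a^2+O(\eta),\\
\Theta(k)&=2k\ln\frac8a-i\ln\frac{\Gamma(1+ik)}{\Gamma(1-ik)}+O(\eta),
\end{aligned}\qquad \eta=\frac{|a|^4}{1+|k|}. \tag{23}
$$

Equation (2) becomes

$$
\bar G=\frac{\pi^3}{2\epsilon K_0^2(a)}\sum_{n\ge1}\frac{f(k_n)}{\Theta'(k_n)},\qquad f(k)=\lambda'(k)\,\frac{\sinh\pi k}{\cosh^3\pi k}\,e^{-\lambda(k)x}. \tag{24}
$$

Odd $n$ give $\bar G_{RR}$ and even $n$ give $\bar G_{LL}$.

The error in $\lambda$ is even in $k$, the error in $\Theta$ is odd, and both may be differentiated. Dropping them moves $k_n$ by $O(|a|^4\min(|k_n|,|k_n|^{-1}))$. Each weight in (24) then changes by a relative amount $O(|\epsilon|^4)$, and each $\lambda_n$ by an absolute amount $O(|\epsilon|^4)$, uniformly in $n$. Thus (23) and (24) sum all powers of $1/\ln(1/\epsilon)$.

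*Correlation length.* Put $L=\ln(8/a)-\gamma$, where $\gamma$ is Euler's constant. The explicit part of $\Theta$ is $2Lk+\frac23\zeta(3)k^3+O(k^5)$. The minimum in (22) is attained at $n=1$, and

$$
\lambda_1=\frac{\pi^2}{2L^2}\Big[1-\frac{\pi^2\zeta(3)}{6L^3}+O(L^{-5})\Big].
$$

For real $\epsilon>0$ we have $L=L_0+i\pi/2$, with $L_0=\ln(8/\epsilon)-\gamma$. Therefore

$$
\xi=\frac{2L_0^2}{\pi^2}+\frac32+\frac{\zeta(3)}{3L_0}+O(L_0^{-2}). \tag{25}
$$

At fixed $x/|L|^2$, the leading term of (24) is

$$
\frac{\pi^6}{4\epsilon L^5}\sum_{n\ge1}n^2e^{-\pi^2n^2x/2L^2}.
$$

This is the scaling regime studied in Ref. [9].

*Power-law region.* Let $\mathcal L=\ln(1/|\epsilon|)$ and $0<x\le\mathcal L^2$. Put $d=\min(\frac14,\mathcal L/x)$, and let $\mathcal C$ be the curve $k=t+i(d+|t|/2)$, $t\in\mathbb R$.

The roots $\pm k_n$ lie between $\mathcal C$ and $-\mathcal C$, and the poles of $f$ lie outside this region. The function $f$ is even and vanishes at $k=0$. Summing the residues of $f\cot\Theta$ gives

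$$
\sum_{n\ge1}\frac{f(k_n)}{\Theta'(k_n)}=\frac1\pi\int_0^\infty f\,dk+\frac1\pi\int_{\mathcal C}\frac{f\,dk}{e^{-2i\Theta}-1}. \tag{26}
$$

By (23), the first term is $2F(x)/\pi^3$, up to a relative error $O(|\epsilon|^2\mathcal L^2)$.

Let $C$ denote absolute constants. On $\mathcal C$ we have $-\operatorname{Re}k^2\le4d^2/3$, so $|f|\le C|k|^2e^{8xd^2/3}$. Equation (A4) gives $\operatorname{Im}\Theta\ge(2\mathcal L-C)\operatorname{Im}k$. Since $xd\le\mathcal L$ and $d\mathcal L\ge1$, the second term of (26) is at most

$$
Cd^2\mathcal L^{-1}e^{-4d\mathcal L/3}.
$$

On the other hand, $F(x)\ge C^{-1}(1+x)^{-3/2}$ and $1+x\le2\mathcal L/d$. The ratio of the two terms is therefore $O(e^{-d\mathcal L})$, and

$$
\bar G(x,\epsilon)=\frac{F(x)}{\epsilon K_0^2(-i\epsilon)}\Big[1+O\big(|\epsilon|^{1/4}+e^{-\mathcal L^2/x}\big)\Big],\qquad0<x\le\mathcal L^2. \tag{27}
$$

So the SFG function $F$ receives no logarithmic corrections at fixed $x$. They are all contained in the prefactor $K_0^{-2}$.

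At large $x$, $F(x)\simeq\frac{\pi^2}2(\pi/2x)^{3/2}$. The coefficient printed in the preprint of Ref. [1] is four times larger, although the integral is the same.

## V. Boundary Effects

Consider the half-line $x>0$ at $\nu=0$, with the reflecting wall of SFG. The boundary condition is $A(0)=B(0)$, that is, $u(0)=+\infty$. We calculate the trace $\bar G_{\rm w}(x)$ of the averaged Green function from the wall to the point $x$.

Evaluate the denominator of (5) at the wall. For $a>0$, equations (6) give

$$
\operatorname{tr}G(x,0^+)=-i\,e^{-[w(0)+w(x)]/2}\exp\Big(-a\int_0^x\cosh w\Big).
$$

Its average is $-iZ^{-1}(f_-,e^{-x\mathcal A}f_-)$. Using (12), (15) and (17), we obtain

$$
\bar G_{\rm w}(x,\epsilon)=\frac{\pi^2i}{K_0(-i\epsilon)}\sum_np_n\operatorname*{Res}_{\lambda=\lambda_n}\frac{e^{-\lambda x}}{\Delta(\lambda)^2\,W(\lambda)}. \tag{28}
$$

The bound (8) holds here with $\tilde r(0)$ in place of $r(0)$ and an extra factor 2. The terms of the series decay as $|k_n|e^{-\pi\operatorname{Re}k_n}$. The argument of Section IV C therefore extends (28) to real energies.

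At $x=0$ the average is $-i\langle e^{-w}\rangle=-iK_1(a)/K_0(a)$, which agrees with the boundary density of states of SFG.

Comparison with (2) shows that the wall leaves every decay rate unchanged. For a simple zero it multiplies the weight by $K_0(-i\epsilon)\Delta(\lambda_n)/2\pi$. At low energy the estimate (26) applies as before, and for $0<x\le\mathcal L^2$ it gives

$$
\bar G_{\rm w}=\frac{2\pi}{\epsilon K_0(-i\epsilon)}\int_0^\infty dk\,\frac{k\sinh\pi k}{\cosh^2\pi k}\,e^{-2k^2x}\;\Big[1+O\big(|\epsilon|^{1/4}+e^{-\mathcal L^2/x}\big)\Big]. \tag{29}
$$

The ratio $\bar G_{\rm w}/\bar G$ is approximately $K_0$ at $x=0$ and $K_0/\pi$ at $x\gg1$. The logarithmic enhancement at the boundary thus persists at all distances when one end point is on the wall.

## VI. Discussion and Conclusions

Equation (2) gives the averaged Green function of the random mass Dirac model with no restriction on energy or distance. The SFG power law and the Balents–Fisher scaling regime are two limits of this series. Equations (23)–(27) give the corrections to both, and (22) gives the correlation length away from the band center as well.

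The weights have a simple origin. Each end point contributes a factor $\mu_nN_n^\pm$, and the Wronskian contributes one more $\mu_n$. At $\nu=0$ this produces $\Delta^{-3}$, which explains the $\cosh^{-3}\pi k$ in (1). A wall removes one of the three factors.

Some questions remain. We have not excluded multiple zeros of $W$ at intermediate real energies, which is why (2) is written with residues. For $\nu\ne0$, convergence of the full series is proved only at imaginary energy; at real energy we obtain its large-distance expansion. The moments of $|G|$ at real energy and the local density of states at a finite distance from the wall are not calculated here.

## Appendix A

We derive (21) and (23) for $|\arg a|<2\pi/3$. Put $b=a/4$ and $\lambda=2k^2-a^2/4+2\delta$. Equation (3) becomes

$$
\psi''=\big[b^2(e^{2u}+e^{-2u})-k^2-\delta\big]\psi .
$$

We work in the domain $\mathcal D$ defined by $|\operatorname{Im}k|\le\frac12+2|\operatorname{Re}k|$. We assume that $\eta=|a|^4/(1+|k|)$ is small. This covers small $a$ with any $k$, and bounded $a$ with large $k$.

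The estimates below also hold in the larger domain $|\operatorname{Im}k|<\frac34+3|\operatorname{Re}k|$, so Cauchy's formula allows us to differentiate them in $\mathcal D$. In both domains $|j\pm ik|\ge C^{-1}(j+|k|)$ for all integers $j\ge1$.

**Floquet solutions.** We choose $\delta$ so that there is a solution

$$
\Phi_k(u)=\sum_{j\in\mathbb Z}c_je^{(ik+2j)u},\qquad c_0=1.
$$

In terms of $t_j^\pm=b^2c_{\pm j}/c_{\pm(j-1)}$, the equation is equivalent to

$$
t_j^\pm=\frac{b^4}{4j(j\pm ik)+\delta-t_{j+1}^\pm}\quad(j\ge1),\qquad\delta=t_1^++t_1^- . \tag{A1}
$$

For small $\eta$, this system defines a contraction on the ball $\sup|t_j^\pm|\le C\eta$. Its solution is analytic in $k$ and $a$, and $\delta=O(\eta)$ is even in $k$. The series for $\Phi_k$ converges everywhere, since $t_j^\pm=O(j^{-2})$.

We have $\Phi_k(-u)=\Phi_{-k}(u)$ and $\Phi_k(u+i\pi)=e^{-\pi k}\Phi_k(u)$. Hence $\Delta=2\cosh\pi k$, and $\Phi_{\pm k}$ are independent for $k\neq0$.

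For $j>0$, equation (A1) gives

$$
c_j=\frac{\Gamma(1+ik)\,(b/2)^{2j}}{j!\,\Gamma(j+1+ik)}\,P_j,\qquad P_j=\prod_{n=1}^j\Big[1+\frac{\delta-t^+_{n+1}}{4n(n+ik)}\Big]^{-1}.
$$

The products converge to a limit $P(k)=1+O(\eta)$. Apart from $P_j$, these are the coefficients of the Bessel series for $I_{ik}(z)$, with $z=be^u$. At fixed $k$, the absolute values of the terms of that series sum to $O(z^{-1/2}e^z)$. The terms with $j<0$ grow at most as a power of $z$. Therefore, as $z\to+\infty$,

$$
\Phi_k\sim S(k)\frac{e^z}{\sqrt{2\pi z}},\qquad S(k)=\Gamma(1+ik)\,(a/8)^{-ik}P(k). \tag{A2}
$$

Define the odd function $\Theta$ by $e^{i\Theta}=S(k)/S(-k)$, taking the branch in (23). This proves (23).

**The determinant.** The solution $y$ has no growing part, so

$$
y=\alpha\Big[\frac{\Phi_{-k}}{S(-k)}-\frac{\Phi_k}{S(k)}\Big].
$$

By (16), $y(u+i\pi)\sim-i(b/z)^{1/2}e^z$. Comparison with (A2) fixes $\alpha=-i\sqrt{2\pi b}/(2\sinh\pi k)$. It follows that

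$$
y(-u)\sim\frac{\sin\Theta}{\sinh\pi k}\,(b/z)^{1/2}e^z. \tag{A3}
$$

The Wronskian of (A3) with $y\sim(b/z)^{1/2}e^{-z}$ is $2b\sin\Theta/\sinh\pi k$. If $\Theta=\pi n$, the formula for $y$ gives $y(-u)=(-1)^{n-1}y(u)$. This proves (21).

**The zeros.** By fact (i), every zero of $W$ has $|\arg\lambda|<2\pi/3$. Suppose that $a$ is small or that $\lambda$ is large. Rouché's theorem, applied in the variable $k^2$, gives $\lambda=\lambda(k)$ for some $k\in\mathcal D$, unique up to sign.

Stirling's formula gives, in $\mathcal D$,

$$
\frac{\Theta(k)}k=2\Lambda+O(1),\qquad\Theta'(k)=2\Lambda+O(1),\qquad\Lambda=\ln\frac{1+|k|}{|a|}. \tag{A4}
$$

In both cases under consideration $\Lambda$ is large. In particular, $k=0$ is not a zero of $W$.

Let $\tilde k_n>0$ solve $2k\Lambda(k)=\pi n$. By (A4), every root of $\Theta(k)=\pi n$ lies in the disc $|k-\tilde k_n|<\tilde k_n/2$. On this disc,

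$$
\Theta(k)-\pi n=2(k-\tilde k_n)\Lambda(\tilde k_n)+O(\tilde k_n).
$$

By Rouché's theorem there is exactly one root. It is simple and equals $\tilde k_n[1+O(1/\Lambda)]$. This holds for all $n\ge1$ when $a$ is small, and for all large $n$ otherwise. It proves fact (iii) and the statements used in Section IV D.

## Appendix B

We extend (22) to $\nu\ne0$ by complex deformation [17] of (9), with $q=1$.

Let $\omega(t)$ be smooth and odd, with $|\omega|\le1$, $|\omega'|\le1/10$, and $\omega=1$ for large $t$. Place $u$ and $w$ on the contour $t+\vartheta\,\omega(t)$, $t\in\mathbb R$, where

$$
|\operatorname{Re}\vartheta|<1,\qquad|\operatorname{Im}\vartheta|<\pi/2,\qquad|\arg a+\operatorname{Im}\vartheta|<\pi/4 .
$$

This region is convex in $(\ln a,\vartheta)$ and includes all real $\epsilon\neq0$.

On the contour, $\mathcal A$ is defined by a closed sectorial form on the fixed domain $\{f\in H^1:e^{|t|}f\in L^2\}$. The form is analytic in $(a,\vartheta)$. So $\mathcal A$ has compact resolvent and generates a holomorphic semigroup that depends analytically on these parameters [18]. The vectors $f_\pm$ and the Hilbert–Schmidt kernel $\mathcal K$ are analytic too, because $\operatorname{Re}(ae^\vartheta)>0$ and $|\operatorname{Im}(u+w)|<\pi$.

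For real $a$ and $\vartheta$, the deformation is a change of variables. By the identity theorem, the bilinear matrix element in (9) is independent of $\vartheta$ throughout the region. Since $K_\nu(a)\ne0$ for $\operatorname{Re}a\ge0$ [16], this continues $\langle g_{\alpha\beta}\rangle$ to real energies.

The eigenvalues of $\mathcal A$ are the zeros of the Wronskian of the two solutions that decay at the two ends of the contour. For every $M$, the Riesz projections express $\langle g_{\alpha\beta}\rangle$ as a finite sum over $\operatorname{Re}\lambda_n\le M$, plus $O(e^{-Mx})$.

Equations (11), (12) and (14) hold on the contour by the same arguments as before. Equation (14) shows that $\mu_n\neq0$. Also $N_n^\pm\ne0$, since they are the leading coefficients of nonzero decaying solutions.

A simple zero contributes the term in (13), with $\int\psi_n^2\,du=1$. At any zero, the highest Laurent coefficient of the resolvent is proportional to $\psi_n(u)\psi_n(w)$. The highest power of $x$ therefore carries a nonzero multiple of $\mu_n^3N_n^{-\alpha}N_n^{-\beta}$. So every zero contributes to $\bar G=-i\langle g_{+-}+g_{-+}\rangle$.

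Finally, (16) holds for any $\nu$, and a similar expansion holds at $u\to-\infty$. The proof of (20) goes through with the additional term $-2\nu\sum_jh_j^*(Jh)_j$, which is purely imaginary. Hence $\operatorname{Re}\lambda_n>0$ for $\operatorname{Re}a\ge0$, and (22) follows.
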